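\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title{Product equations in subsets of $(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franchi, Gowers and Yip recently proved that an open subset of $(0,1)$ with no solution to $xy=z$ has measure less than $1/3$. We give a half-page proof of their theorem and strengthen it in two ways. First, for all $k>\ell\geq1$ we determine exactly how large a subset of $(0,1)$ can be if it has no solution to $x_1\cdots x_k=y_1\cdots y_\ell$. Secondly, we show that for a set of measure $1/3+\epsilon$, the pairs $(x,y)$ with $x$, $y$ and $xy$ in the set have measure at least $3\epsilon^2/2$. The exponent is optimal, and for a natural weighted count we obtain the best possible bound for every $\epsilon$.
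\end{abstract}

\maketitle

\section{Introduction}

Erd\H os \cite{Erdos} observed in 1965 that any $n$ non-zero integers include a sum-free subset of size at least $n/3$, and nearly fifty years later Eberhard, Green and Manners \cite{EGM} showed that the constant $1/3$ is the right one. The order of the next term remains unknown. Bedert \cite{Bedert} proved that it is unbounded, Han and Zhong \cite{HZ} that it is at least $c\sqrt{\log n}$, and Zhang \cite{Zhang} that it is $O(n/\log n)$. For the equation $x_1+\dots+x_k=y_1+\dots+y_\ell$ with $k>\ell$, the corresponding constant is $1/(k+\ell)$, by results of Eberhard \cite{Eberhard} and of Jing and Wu \cite{JW}.

Problem 3 of Green's list \cite{Green} is a continuous relative of Erd\H os's question. It was settled by Franchi, Gowers and Yip \cite{FGY}, who showed that an open subset of $(0,1)$ with no solution to $xy=z$ has measure less than $1/3$. That constant cannot be lowered, but the theorem leaves two obvious questions. What happens for longer products? And how many solutions must there be once the measure exceeds $1/3$?

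Our first theorem answers the first question completely. Call a set \emph{$(k,\ell)$-product-free} if it contains no solution to $x_1\cdots x_k=y_1\cdots y_\ell$, where the variables need not be distinct. Lebesgue measure is denoted by $|\cdot|$.

\begin{theorem}\label{main1}
Let $k>\ell\geq1$, and let $E$ be a measurable $(k,\ell)$-product-free subset of $(0,1)$. Then
\[|E|\leq m_{k,\ell}:=\sup_{0<q<1}\frac{q^\ell-q^k}{1-q^{k^2-\ell^2}},\]
and this is best possible. If $k=\ell+1$, then $m_{k,\ell}=1/(2\ell+1)$ and the inequality is strict. If $k\geq\ell+2$, then equality holds for some open set.
\end{theorem}

The theorem of Franchi, Gowers and Yip is the case $(k,\ell)=(2,1)$. To see where the formula comes from, let $D=k^2-\ell^2$ and consider the set
\[E_q=\bigcup_{j\geq0}\big(q^{k+jD},q^{\ell+jD}\big).\]
A product of $k$ of its elements is $q^u$ for some $u\in(k\ell,k^2)+D\Z$, and a product of $\ell$ of them is $q^u$ for some $u\in(\ell^2,k\ell)+D\Z$. Hence $E_q$ is $(k,\ell)$-product-free. With $r=q^{k-\ell}$, its measure is
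\[\frac{q^\ell-q^k}{1-q^D}=\frac{r^{\ell/(k-\ell)}}{1+r+\dots+r^{k+\ell-1}},\]
which tends to $0$ as $r\to0$ and to $1/(k+\ell)$ as $r\to1$. If $k=\ell+1$, the second limit is the supremum, by the AM--GM inequality. If $k\geq\ell+2$, the derivative at $r=1$ is negative, so the supremum is attained and is larger than the constant $1/(k+\ell)$ from the discrete problem. For example, $m_{3,1}=0.3905\ldots$, $m_{4,1}=0.4729\ldots$ and $m_{4,2}=0.2547\ldots$.

For the second question, let $S(E)=\{(x,y)\in E^2:xy\in E\}$. If $(x,y)$ is uniformly distributed in the unit square, then $xy$ is biased towards $0$. We can correct for this with the weight
\[\omega(z)=3\int_0^\infty\frac{te^{-t}}{t-\log z}\dd t.\]
As we shall see, $\omega(xy)$ is a probability density on the square under which a randomly chosen one of $x$, $y$ and $xy$ is uniformly distributed in $(0,1)$.

\begin{theorem}\label{main2}
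Let $E$ be a measurable subset of $(0,1)$ with $|E|\geq1/3$. Then
\[|S(E)|\geq\frac{(3|E|-1)^2}{6}\qquad\text{and}\qquad\iint_{S(E)}\omega(xy)\dd x\dd y\geq\frac{(3|E|-1)^2}{4}.\]
The second bound is best possible for every value of $|E|$.
\end{theorem}

We deduce this from a sharp inequality between the densities of edges and triangles in a distance graph on an interval.

\begin{theorem}\label{main3}
Let $A\subseteq(0,\infty)$ be measurable, and let $U_1,U_2,U_3$ be independent and uniformly distributed in $[0,L]$. Suppose that $|U_1-U_2|\in A$ with probability $\alpha\geq1/3$. Then all three distances $|U_i-U_j|$ belong to $A$ with probability at least $(3\alpha-1)^2/4$.
\end{theorem}

One family of examples shows that both theorems are sharp. Let $I=[\frac{1-\alpha}2,\frac{1+\alpha}2]$ and $A_N=\{u>0:Nu\in I+\Z\}$. The pairs $(s,t)\in I^2$ with $s+t\in I+\Z$ form two triangles of total area $(3\alpha-1)^2/4$. If $(u,v)$ has any fixed probability density, then $(Nu,Nv)$ becomes equidistributed modulo $1$ as $N\to\infty$. So $A_N$ attains the bound of Theorem \ref{main3} in the limit, and $\exp(-A_N)$ does the same for the second bound of Theorem \ref{main2}. (A change on a set of vanishing measure makes the density exactly $\alpha$.) The examples also show that the exponent $2$ in the first bound is optimal, and that the best constant there lies between $1/6$ and $1/4$. We have not determined that constant.

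When $A$ is symmetric about $L/2$, Theorem \ref{main3} is a statement about the circle $\R/L\Z$, and it follows from the continuous form of Pollard's inequality \cite{Pollard}, or from the Riesz--Sobolev inequality on the circle (see \cite{CI}). The point of the theorem is that the same bound holds without symmetry. A quadratic threshold for the number of solutions of $x+y=z$ also appears in \cite[Proposition 2.1]{Zhang}, which concerns sets of integers and has a structural conclusion.

The argument in \cite{FGY} rests on a sumset inequality and a long analysis of a hypothetical counterexample. We use neither. Instead we integrate the indicator function of the set twice, add up the values of the resulting function over the variables of the equation, and examine a minimum of the sum. Maximum principles for functions of several linearly related points are familiar from partial differential equations, as in the work of Korevaar \cite{Korevaar}. To count solutions we perturb the sum by linear functions, which is the Alexandrov--Bakelman--Pucci method (see \cite{Cabre}).

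\subsection{Statement about AI use}
The proofs and the text of this paper were produced by an AI system. The numerical estimates in Section 4 are evaluations of elementary functions at stated points, and can be checked with a calculator.

\section{From products to sums}

As in \cite{FGY}, we replace $E$ by $A=-\log E\subseteq(0,\infty)$. Then $|E|=\mu(A)$, where $\mu$ is the measure with density $e^{-x}$ on $[0,\infty)$. Write $jA$ for the $j$-fold sumset of $A$. The set $E$ is $(k,\ell)$-product-free exactly when $kA\cap\ell A=\emptyset$, and we then say that $A$ is \emph{$(k,\ell)$-sum-free}.

\begin{lemma}\label{key}
Let $A\subseteq(0,\infty)$ be measurable and $(\ell+1,\ell)$-sum-free. Then for every $L>0$,
\[\int_0^L(L-x)\Big(\one_A(x)-\frac1{2\ell+1}\Big)\dd x\leq0.\]
\end{lemma}

\begin{proof}
By inner regularity we may assume that $A$ is compact. If the inequality fails, then there are $\alpha>1/(2\ell+1)$ and $\gamma>0$ such that the function
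\[g(x)=\int_0^x(x-u)(\one_A(u)-\alpha)\dd u-\gamma x\]
vanishes at $L$. Since $g(0)=0$ and $g'(0)=-\gamma$, the minimum of $g$ on $[0,L]$ is attained at an interior point $c$, and $g'(c)=0$.

Let us minimize $\Phi=\sum_ig(x_i)+\sum_jg(y_j)$ over all solutions in $[0,L]$ of
\[x_1+\dots+x_{\ell+1}=y_1+\dots+y_\ell.\]
If some variable is $0$ or $L$, then $\Phi\geq2\ell g(c)$. But if $x_1=\eta$, $x_2=c-\eta$ and all other variables are $c$, then $\Phi=2\ell g(c)-\gamma\eta+o(\eta)$. So at a minimum every variable lies in $(0,L)$.

By hypothesis, one of these variables lies outside $A$. Move it by $\pm2\ell t$ and each of the other $2\ell$ variables by $\pm t$, with signs chosen so that the equation is preserved, and let $\Phi(t)$ be the resulting value. We have $g''\leq1-\alpha$ almost everywhere, and $g''=-\alpha$ near any point outside $A$. Therefore, for small $t>0$,
\[\Phi(t)+\Phi(-t)-2\Phi(0)\leq\big(2\ell(1-\alpha)-4\ell^2\alpha\big)t^2=2\ell\big(1-(2\ell+1)\alpha\big)t^2<0,\]
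which is impossible at a minimum.
\end{proof}

For $\ell=1$ the lemma can also be obtained by integrating the key inequality \cite[Lemma 2.1]{FGY}.

\begin{proof}[Proof of Theorem \ref{main1} when $k=\ell+1$]
For $x\geq0$ we have
\begin{equation}\label{mixture}
e^{-x}=\int_0^\infty(L-x)_+\,e^{-L}\dd L.
\end{equation}
So integrating Lemma \ref{key} against $e^{-L}$ gives $\mu(A)\leq1/(2\ell+1)$. Equality would force equality in the lemma for all $L$. Differentiating twice, we would find that $\one_A=1/(2\ell+1)$ almost everywhere, which is absurd.
\end{proof}

More generally, every non-negative integrable convex function $w$ on $[0,\infty)$ satisfies $w(x)=\int(L-x)_+\dd w'(L)$ for $x>0$. This gives the following consequence, which we need in Section 4.

\begin{corollary}\label{convex}
If $w$ is such a function and $A$ is as in Lemma \ref{key}, then $\int_Aw\leq\frac1{2\ell+1}\int_0^\infty w$. \hfill$\square$
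\end{corollary}

\section{Proof of Theorem \ref{main3} and hence Theorem \ref{main2}}

Given a measurable set $A\subseteq(0,\infty)$, define
\begin{align*}
G(x)&=\int_0^x(x-u)\big(\one_A(u)-\tfrac13\big)\dd u,\\
T(L)&=\iint_{u,v>0}(L-u-v)_+\,\one_A(u)\one_A(v)\one_A(u+v)\dd u\dd v.
\end{align*}
The two probabilities in Theorem \ref{main3} are $1/3+2G(L)/L^2$ and $6T(L)/L^3$. The theorem is therefore equivalent to the inequality
\begin{equation}\label{count}
T(L)\geq\frac{3G(L)_+^2}{2L}.
\end{equation}
Both sides depend continuously on $\one_A\in L^1[0,L]$, so in proving \eqref{count} we may assume that $A$ is a finite union of intervals. Then $G$ is continuously differentiable and piecewise quadratic.

\subsection{Minima of linear perturbations}

Fix $L$. Let $\Delta$ be the triangle $\{(u,v):u,v\geq0,\ u+v\leq L\}$, let $H$ be its hypotenuse, and set
\[\Phi(u,v)=G(u)+G(v)+G(u+v).\]
Let $K$ be the open cone of all $\xi\in\R^2$ with $\xi_1<2\xi_2$ and $\xi_2<2\xi_1$. For $\xi\in K$, let $\lambda(\xi)$ be the largest value of $L-u-v$ among the points $(u,v)$ that minimize $\Phi(u,v)-\xi_1u-\xi_2v$ on $\Delta$. The function $\lambda$ is upper semicontinuous, and we shall estimate its integral from both sides.

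\begin{lemma}\label{upper}
$\int_K\lambda\leq\frac43T(L)$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(\xi)>0$, and let $(u,v)\notin H$ be a minimizer with $L-u-v=\lambda(\xi)$. It is not the origin, since $\nabla\Phi(0,0)=0$ and $\xi_1>0$. If $v=0<u$, then minimality gives $\xi_1=2G'(u)$ and $\xi_2\leq G'(u)$, contrary to $\xi\in K$. The case $u=0<v$ is symmetrical. So $(u,v)$ is interior to $\Delta$, and $\xi=\nabla\Phi(u,v)$.

The lines on which $u$, $v$ or $u+v$ is a boundary point of $A$ divide $\Delta$ into finitely many open cells. Their images under $\nabla\Phi$ have measure zero, so we may ignore minimizers on these lines. On each cell the Hessian of $\Phi$ is the constant matrix
\[\begin{pmatrix}a+c&c\\c&b+c\end{pmatrix},\qquad(a,b,c)=\big(\one_A(u)-\tfrac13,\ \one_A(v)-\tfrac13,\ \one_A(u+v)-\tfrac13\big),\]
whose determinant is $ab+bc+ca$. If none of $u,v,u+v$ is in $A$, it is negative definite, and if exactly one is, its determinant is $-1/3$. Such cells contain no minimizers. If exactly two are in $A$, then the determinant is $0$, so the image of the cell has measure zero.

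Thus almost every $\xi$ with $\lambda(\xi)>0$ comes from a cell on which all three numbers are in $A$. There $\nabla\Phi$ is affine with determinant $4/3$, and the lemma follows by a change of variables on each such cell.
\end{proof}

\begin{lemma}\label{lower}
If $\gamma=G(L)/L$ is positive, then $\int_K\lambda\geq2\gamma^2L$.
\end{lemma}

\begin{proof}
The half of $K$ on which $\xi_1>\xi_2$ is parametrized, with Jacobian $1$, by $\xi=(2\sigma+t,\sigma+t)$ with $\sigma,t>0$. Fix $\sigma$, and write
\begin{align*}
\Phi_\sigma(u,v)&=\big(G(u)-\sigma u\big)+G(v)+\big(G(u+v)-\sigma(u+v)\big),\\
\psi(t)&=\min_\Delta\big(\Phi_\sigma(u,v)+t(L-u-v)\big).
\end{align*}
The minimizers here are the same as those in the definition of $\lambda(2\sigma+t,\sigma+t)$. The function $\psi$ is a minimum of affine functions, and it is Lipschitz, with $\psi'(t)=\lambda(2\sigma+t,\sigma+t)$ wherever it is differentiable. By compactness, $\psi(t)\to\min_H\Phi_\sigma$ as $t\to\infty$. Hence
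\begin{equation}\label{ray}
\int_0^\infty\lambda(2\sigma+t,\sigma+t)\dd t=\min_H\Phi_\sigma-\min_\Delta\Phi_\sigma.
\end{equation}

Let $M(\sigma)=\min_{0\leq x\leq L}(G(x)-\sigma x)$. Taking $v=0$ shows that $\min_\Delta\Phi_\sigma\leq2M(\sigma)$. On $H$ we have the identity
\[\Phi_\sigma(u,v)=\big(G(u)-(\gamma+\tfrac\sigma2)u\big)+\big(G(v)-(\gamma-\tfrac\sigma2)v\big)+\big(2\gamma-\tfrac{3\sigma}2\big)L.\]
So the right-hand side of \eqref{ray} is at least
\[M(\gamma+\tfrac\sigma2)+M(\gamma-\tfrac\sigma2)-2M(\sigma)+\big(2\gamma-\tfrac{3\sigma}2\big)L.\]
When we integrate this over $0<\sigma<2\gamma$, the three terms involving $M$ cancel and the last gives $\gamma^2L$. By symmetry, the other half of $K$ also contributes at least $\gamma^2L$.
\end{proof}

The two lemmas together give \eqref{count}, and with it Theorem \ref{main3}.

\subsection{Proof of Theorem \ref{main2}}

Let $A=-\log E$ and $\epsilon=|E|-1/3$. By \eqref{mixture}, $\epsilon=\int_0^\infty e^{-L}G(L)\dd L$. Using \eqref{mixture} again, followed by \eqref{count} and the Cauchy--Schwarz inequality, we obtain
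\[|S(E)|=\int_0^\infty e^{-L}T(L)\dd L\geq\frac32\int_0^\infty\frac{e^{-L}G(L)_+^2}{L}\dd L\geq\frac32\cdot\frac{\epsilon^2}{\int_0^\infty Le^{-L}\dd L}=\frac{3\epsilon^2}2.\]
The weight satisfies $e^{-s}\omega(e^{-s})=3\int_0^\infty(L-s)_+L^{-1}e^{-L}\dd L$, so in the same way
\[\iint_{S(E)}\omega(xy)\dd x\dd y=3\int_0^\infty\frac{e^{-L}T(L)}L\dd L\geq\frac92\cdot\frac{\epsilon^2}{\int_0^\infty L^2e^{-L}\dd L}=\frac{9\epsilon^2}4.\]
These are the two bounds claimed. \hfill$\square$

\medskip

Under the weight $(L-u-v)_+$, the densities of $u$, $v$ and $u+v$ at a point $s$ add up to $L(L-s)_+$. Integrating against $3L^{-1}e^{-L}$ gives $3e^{-s}$, which justifies the description of $\omega$ in the introduction.

\section{Proof of Theorem \ref{main1} when $k\geq\ell+2$}

\subsection{Setup and overview of the proof}

Let $A\subseteq(0,\infty)$ be $(k,\ell)$-sum-free. We may assume that $A$ is compact and non-empty. Then $kA$ and $\ell A$ are a positive distance apart, so a small closed neighbourhood of $A$ is still $(k,\ell)$-sum-free. We may therefore take $A$ to be a finite union of closed intervals of positive length. We fix the following notation.
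\begin{itemize}
\item $\kappa=k-\ell\geq2$ and $n=k+\ell$.
\item $X=A-\min A$, $R=\kappa\min A$ and $d=R/\ell$.
\item $\rho=e^{-R}$ and $r=e^{-d}$, so that $\rho=r^\ell$ and $r^n=\rho^2r^\kappa$.
\item $B=X\cap[0,R]$ and $b=\max B$.
\item $Q=\mu(X)/(1-r)$.
\end{itemize}
Then $0\in X$, and the hypothesis on $A$ says that
\begin{equation}\label{free}
\ell(X-X)\cap(R+\kappa X)=\emptyset.
\end{equation}
In particular $R\notin X$, so $b<R$. Define
\[P(\rho)=\rho^{1/\kappa}(1-\rho^{1/\ell})\qquad\text{and}\qquad F(\rho)=\frac{P(\rho)}{1-\rho^{n/\ell}}.\]
We have $\mu(A)=P(\rho)Q$ and $m_{k,\ell}=\sup F\geq\sup P$. So we are done whenever
\begin{equation}\label{target}
Q\leq\frac1{1-r^n}.
\end{equation}
Equality holds here for the set $X=\bigcup_{j\geq0}[jnd,jnd+d)$, which corresponds, up to end-points, to the example in the introduction.

We prove \eqref{target} when $\rho$ is below a threshold, which in every case exceeds the optimal value of $\rho$. To do so, we first exchange $\ell-1$ of the differences in \eqref{free} for a thickening of $X$, and then argue separately according as $b>d$ or $b\leq d$. When $\rho$ is above the threshold there is some room to spare, and weaker bounds for $Q$ are enough.

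\subsection{Preparatory lemmas}

Since $0\in X$, it follows from \eqref{free} that $X+R$ is $(\ell+1,\ell)$-sum-free. So Corollary \ref{convex} gives
\begin{equation}\label{shifted}
\int_Xw\leq\frac1{2\ell+1}\int_{-R}^\infty w
\end{equation}
for every non-negative integrable convex function $w$ on $[-R,\infty)$.

\begin{lemma}\label{flat}
$\mu(X)\leq1-r+r^{\ell+1}/(2\ell+1)$.
\end{lemma}

\begin{proof}
Let $w(x)=e^{-x}$ for $x\geq R+d$, and on $[-R,R+d]$ let $w$ be the affine function that agrees with $e^{-x}$ at $d$ and at $R+d$. Then $w$ is convex, and $e^{-x}-w(x)$ is non-negative on $[0,d]$ and non-positive afterwards. Therefore
\[\mu(X)\leq\int_Xw+(1-r)-\int_0^dw.\]
The interval $[-R,R+d]$ has the same midpoint as $[0,d]$ and is $2\ell+1$ times as long, so $\int_{-R}^\infty w=(2\ell+1)\int_0^dw+r^{\ell+1}$. Now apply \eqref{shifted}.
\end{proof}

We shall twice use the fact that, for fixed $\beta\geq1$,
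\begin{equation}\label{chord}
\frac{1-e^{-\beta a}}{1-e^{-a}}\quad\text{is a non-increasing function of }a>0.
\end{equation}
This holds because the ratio is the slope of the chord of the convex function $x^\beta$ over $[e^{-a},1]$.

\begin{lemma}\label{thicken}
There exists $\tau\geq0$ such that the set $Y=X+[0,\tau]$ satisfies $Y-Y\subseteq\ell(X-X)$, and such that
\[\mu(Z+[0,\tau])\geq\frac{1-\rho}{1-r}\,\mu(Z)\]
whenever $Z\subseteq X$ is a finite union of closed intervals.
\end{lemma}

\begin{proof}
We construct sets $X=X_\ell,X_{\ell-1},\dots,X_1=Y$ with $j(X_j-X_j)\subseteq\ell(X-X)$. Given $X_j$ with $j\geq2$, let $[-a,a]$ be the component of $X_j-X_j$ that contains $0$. By \eqref{free}, $0<a<R/j$. Put $s=a/(j-1)$ and $X_{j-1}=X_j+[0,s]$. Then
\[(j-1)(X_{j-1}-X_{j-1})=(j-1)(X_j-X_j)+[-a,a]\subseteq j(X_j-X_j),\]
so the construction can continue.

Let $Z\subseteq X_j$ be a finite union of closed intervals. For $t\geq0$,
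\[\mu(Z+[0,t])-\mu(Z)=\sum e^{-x}\min\big\{1-e^{-t},\,1-e^{-(x'-x)}\big\},\]
where the sum is over the components $(x,x')$ of $\R\setminus Z$ with $x$ finite. This is a continuous concave function of $1-e^{-t}$ that vanishes at $t=0$. If $t$ is slightly larger than $a$, then $Z$ and $Z+t$ are disjoint, so its value at $t=a$ is at least $e^{-a}\mu(Z)$. Since $s\leq a$, concavity gives
\[\mu(Z+[0,s])\geq\Big(1+e^{-a}\,\frac{1-e^{-s}}{1-e^{-a}}\Big)\mu(Z)=\frac{1-e^{-ja/(j-1)}}{1-e^{-a}}\,\mu(Z)\geq\frac{1-e^{-R/(j-1)}}{1-e^{-R/j}}\,\mu(Z),\]
where the last step uses \eqref{chord}. We take $\tau$ to be the sum of the numbers $s$, and apply this inequality to the successive thickenings of a subset of $X$. The product of the factors for $j=\ell,\dots,2$ is $(1-\rho)/(1-r)$.
\end{proof}

Fix such a set $Y$. For $y\in Y$ let $Y_y=(Y-y)\cap[0,\infty)$ and $C_y=Y_y\cap[0,R]$, and let $N=\max_{y\in Y}\mu(Y_y)$. Lemma \ref{thicken} gives $(1-\rho)Q\leq\mu(Y)\leq N\leq1$. Moreover, for all $y\in Y$ and $t\geq0$,
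\begin{equation}\label{window}
Y_y\cap(C_y+R+\kappa X)=\emptyset\qquad\text{and}\qquad\mu(Y_y\cap[t,\infty))\leq e^{-t}N.
\end{equation}
The first statement comes from \eqref{free}. For the second, apply the definition of $N$ at the first point of $Y\cap[y+t,\infty)$, if there is one.

\begin{lemma}\label{steps}
Let $0=t_0<\dots<t_J$ be elements of $\kappa X$ with $t_j-t_{j-1}\leq R$ for each $j$, and suppose that $\rho\sum_je^{-t_j}\leq1$. Then $Q\leq1/(1-\rho^2e^{-t_J})$. In particular, we always have $Q\leq1/(1-\rho^2)$.
\end{lemma}

\begin{proof}
Choose $y$ with $\mu(Y_y)=N$. The intervals $R+t_j+[0,R]$ cover $[R,2R+t_J]$, and $Y_y$ misses the subset $R+t_j+C_y$ of each of them. So by \eqref{window},
\[N\leq\mu(C_y)+\rho\sum_je^{-t_j}\big(1-\rho-\mu(C_y)\big)+\rho^2e^{-t_J}N\leq1-\rho+\rho^2e^{-t_J}N.\]
The first assertion follows because $Q\leq N/(1-\rho)$. The second is the case $J=0$.
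\end{proof}

\subsection{The case $b>d$}

Here the multiples of $b$ are all that we need.

\begin{corollary}\label{large b}
Suppose that $b>d$.
\begin{enumerate}
\item[(i)] If $\rho\leq0.38$, then \eqref{target} holds.
\item[(ii)] Suppose that $\kappa=2$ and $\rho\leq1/2$, or that $(k,\ell)=(4,2)$ and $\rho\leq0.56$. Then either \eqref{target} holds, or $\rho\geq0.465$ and $Q\leq1/(1-\rho^{5/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
The numbers $0,b,\dots,\kappa b$ lie in $\kappa X$, and any application of Lemma \ref{steps} with $t_J=\kappa b$ gives \eqref{target}.

For (i), let $p=\lfloor R/b\rfloor$, so that $R/2<pb\leq R$. Take $J=\lceil\kappa/p\rceil$, $t_j=jpb$ for $j<J$, and $t_J=\kappa b$. With $z=\sqrt{0.38}>1/2$, we have $e^{-t_j}\leq z^j$ for $j<J$ and $e^{-t_J}\leq z^{J-1}\leq z^J/(1-z)$. Hence $\rho\sum_je^{-t_j}\leq0.38/(1-z)<1$.

For (ii), suppose first that $b\leq R/2$. Then $\ell\geq3$, so $\rho\leq1/2$ and we can use the sequence $0,2b$. Now suppose that $b>R/2$. If $\rho\leq0.465$, then $\rho(1+\sqrt\rho+\rho)<1$, so we can use $0,b,2b$. If $0.465\leq\rho\leq0.56$, then $\rho(1+\sqrt\rho)<1$, and the sequence $0,b$ gives $Q\leq1/(1-\rho^{5/2})$.
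\end{proof}

\subsection{The case $b\leq d$}

If $B$ fails to fill $[0,d]$, then $X$ can have extra mass further to the right. The next lemma shows that this extra mass does not make up for the loss.

\begin{lemma}\label{small b}
Suppose that $b\leq d$. If $\rho\leq1/2$, or if $(k,\ell)=(4,2)$ and $\rho\leq0.56$, then \eqref{target} holds.
\end{lemma}

\begin{proof}
Let $\sigma=\mu(B)/(1-r)$, which is at most $1$, and let $V=\mu(\kappa B)+e^{-\kappa b}(1-N)\geq0$. Take $y\in Y$ and put $c=\max C_y\leq R$. By \eqref{window}, the complement of $Y_y$ contains the subset $R+C_y$ of $[R,R+c]$ and the subset $R+c+\kappa B$ of $[R+c,R+c+\kappa b]$. It also contains a proportion at least $1-N$ of the measure of $[R+c+\kappa b,\infty)$. Since $e^{-c}\geq\rho$, it follows that
\begin{equation}\label{tail}
\mu(Y_y\setminus C_y)\leq\rho\big(1-\mu(C_y)-\rho V\big).
\end{equation}

First choose $y$ with $\mu(Y_y)=N$. As $\mu(C_y)\leq1-\rho$, we get $N\leq(1-\rho)^2+\rho-\rho^2V$. The set $\kappa B$ contains the translates $B+jb$ for $0\leq j<\kappa$, which overlap only at end-points, so $\mu(\kappa B)\geq\sigma(1-r^\kappa)$. Therefore
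\[V\geq\sigma(1-r^\kappa)+r^\kappa(\rho-\rho^2+\rho^2V),\]
which rearranges to
\begin{equation}\label{V}
(1-r^n)(1-V)\leq(1-\sigma)(1-r^\kappa)+r^\kappa(1-\rho).
\end{equation}

Now choose $y=0$. Since $R\notin Y$, we have $C_0=B+[0,\tau]$ and $Y\setminus C_0=(X\setminus B)+[0,\tau]$. By Lemma \ref{thicken}, $\mu(C_0)\geq(1-\rho)\sigma$ and $\mu(Y\setminus C_0)\geq(1-\rho)(Q-\sigma)$. So \eqref{tail} and \eqref{V} give
\[Q\leq\sigma+\rho(1-\sigma)+\frac{\rho^2(1-V)}{1-\rho}\leq\frac1{1-r^n}-\frac{1-\sigma}{1-\rho}\Big((1-\rho)^2-\frac{\rho^2-r^n}{1-r^n}\Big).\]
The last bracket is at least $(1-\rho)^2-\rho^2$, which is non-negative when $\rho\leq1/2$. For $(k,\ell)=(4,2)$ it equals $(1-\rho)^2-\rho^2/(1+\rho+\rho^2)$, which is decreasing in $\rho$ and positive at $0.56$.
\end{proof}

\subsection{The equation $x_1x_2x_3=y$}

For this one equation there is a range of $\rho$ in which neither Lemma \ref{flat} nor Lemma \ref{small b} is enough. We deal with it by combining their proofs.

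\begin{lemma}\label{three}
If $(k,\ell)=(3,1)$ and $0.5\leq r\leq0.7$, then $\mu(X)\leq0.8-r/2$. Consequently $\mu(A)<m_{3,1}$.
\end{lemma}

\begin{proof}
Here $R=d$ and $\rho=r$. Let $j$ be $5$ or $6$. Put $w(x)=e^{-x}$ for $x\geq jd$ and $w(x)=r^j(1+jd-x)$ for $x\leq jd$, and let $\phi(x)=e^{-x}-w(x)$. Then $w$ is convex, while $\phi$ is non-negative, non-increasing, and zero beyond $jd$.

By \eqref{free}, $X$ misses the sets $B+d$, $B+d+b$ and $B+d+2b$, which lie in $[d,4d]$ and overlap only at end-points. Since $b\leq d$ and $\phi$ is non-increasing,
\[\int_{X\cap[d,4d]}\phi\leq\int_d^{4d}\phi-\int_B\sum_{i=1}^3\phi(v+id)\dd v=\int_{[0,d]\setminus B}\sum_{i=1}^3\phi(v+id)\dd v.\]
The last integrand is at most $\phi(v)$ exactly when $r+r^2+r^3-1\leq2r^je^v(1+(j-3)d-v)$. The right-hand side increases with $v$ on $[0,d]$, so this holds throughout provided that
\begin{equation}\label{condition}
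r+r^2+r^3-2r^j\big(1+(j-3)d\big)\leq1.
\end{equation}
In that case $\int_X\phi\leq\int_0^d\phi+\int_{4d}^{jd}\phi$. Adding the bound $\int_Xw\leq\frac13\int_{-d}^\infty w$ from \eqref{shifted} and evaluating the integrals, we obtain
\[\mu(X)\leq\begin{cases}1-r+r^4-\frac23r^6(1+d-d^2)&\text{if }j=6,\\[2pt]1-r+r^4-\frac23r^5+r^5d^2&\text{if }j=5.\end{cases}\]

If $0.5\leq r\leq0.6$, then $0.5<d<0.7$, and we take $j=6$. The left-hand side of \eqref{condition} is at most $r+r^2+r^3-5r^6$, which is increasing on this range and less than $0.95$ at $0.6$. Since $d-d^2>0.2$, we get $\mu(X)\leq1-r+r^4-0.8r^6$. This function is convex on the range, with values $0.55$ and $0.4922\ldots$ at the ends.

If $0.6\leq r\leq0.7$, then $d>0.35$, and we take $j=5$. The left-hand side of \eqref{condition} is at most $r+r^2+r^3-3.4r^5$. This is concave on the range, with value $0.961\ldots$ and slope $-0.211\ldots$ at $0.7$, so it stays below $1$. Since $r^5d^2=d^2e^{-5d}\leq4/(25e^2)<0.0217$, we get $\mu(X)\leq1.0217-r+r^4-\frac23r^5$. This function is convex on the range, with values $0.4994\ldots$ and $0.4497\ldots$ at the ends.

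In both cases it follows that $\mu(X)\leq0.8-r/2$. Finally,
\[\mu(A)\leq\sqrt r\,(0.8-r/2)\leq(8/15)^{3/2}<0.39<F(0.36)\leq m_{3,1}.\qedhere\]
\end{proof}

\subsection{The final comparison}

The remaining values of $\rho$ can be reduced to finitely many pairs $(k,\ell)$ by the following observation, in which $\kappa$ and $\ell$ are regarded as independent parameters.

\begin{lemma}\label{monotone}
Fix $0<\rho_1\leq\rho<1$. Then $P(\rho)/P(\rho_1)$ is non-increasing in each of $\kappa$ and $\ell$. If $\kappa=2$, then $P(\rho)/F(\rho_1)$ is non-increasing in $\ell$.
\end{lemma}

\begin{proof}
The factor $(\rho/\rho_1)^{1/\kappa}$ is non-increasing in $\kappa$, and the factor $(1-\rho^{1/\ell})/(1-\rho_1^{1/\ell})$ is non-increasing in $\ell$ by \eqref{chord}. For the second statement there is a further factor $1-\rho_1^{2+2/\ell}$, which also decreases with $\ell$.
\end{proof}

Each row of the next table gives a pair $(k,\ell)$, the upper bound $h(r)$ for $\mu(A)$ that comes from the result named, and a threshold $\rho_0=r_0^\ell$. The last column refers to the value of $P$ or $F$ at a comparison point $\rho_1=r_1^\ell<\rho_0$.

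\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccllcccl}
Row&$(k,\ell)$&$h(r)$&Source&$\rho_0$&$h(r_0)<$&$r_1$&At $\rho_1$\\ \hline
1&$(5,2)$&$r^{2/3}(1-r)/(1-r^4)$&Lem.~\ref{steps}&$0.38$&$0.3248$&$0.4$&$P>0.3257$\\
2&$(6,4)$&$r^2(1-r)/(1-r^8)$&Lem.~\ref{steps}&$0.5$&$0.1501$&$2/3$&$F>0.1507$\\
3&$(4,2)$&$r(1-r)/(1-r^5)$&Cor.~\ref{large b}&$0.465$&$0.2545$&$0.53$&$F>0.2547$\\
4&$(4,1)$&$r^{1/3}(1-r+r^2/3)$&Lem.~\ref{flat}&$0.5$&$0.4631$&$0.25$&$P>0.4724$\\
5&$(5,3)$&$r^{3/2}(1-r+r^4/7)$&Lem.~\ref{flat}&$0.5$&$0.1861$&$0.6$&$F>0.1890$\\
6&$(4,2)$&$r(1-r+r^3/5)$&Lem.~\ref{flat}&$0.56$&$0.2511$&$0.53$&$F>0.2547$\\
7&$(3,1)$&$r^{1/2}(1-r+r^2/3)$&Lem.~\ref{flat}&$0.7$&$0.3877$&$0.36$&$F>0.3905$
\end{tabular}
\end{center}

In every row $h$ is decreasing on $[r_0,1)$. Indeed, in rows 1--3 the function $1/h$ is a sum of powers of $r$, hence convex in $\log r$, and its derivative with respect to $\log r$ exceeds $0.8$ at $r_0$. In rows 4--7, with $\theta=\ell/\kappa$, the function
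\[r^{1-\theta}h'(r)=\theta-(\theta+1)r+\frac{\theta+\ell+1}{2\ell+1}\,r^{\ell+1}\]
is convex, is less than $-0.1$ at $r_0$, and equals $(\theta-\ell)/(2\ell+1)<0$ at $1$. So whenever $\rho\geq\rho_0$, the bound $h(r)$ is less than the value in the last column, which is itself at most $m_{k,\ell}$. We now go through the cases.

\medskip
\noindent\textbf{Case 1: $\kappa\geq3$ and $\ell\geq2$.} If $\rho\leq0.38$, then \eqref{target} holds, by Corollary \ref{large b} or Lemma \ref{small b}. Otherwise Lemma \ref{steps}, row 1 and Lemma \ref{monotone} give $\mu(A)\leq P(\rho)/(1-\rho^2)<P(0.16)$.

\medskip
\noindent\textbf{Case 2: $\kappa\geq3$ and $\ell=1$.} Here $b<R=d$, so Lemma \ref{small b} gives \eqref{target} when $\rho\leq1/2$. The bound of Lemma \ref{flat} does not depend on $\kappa$, so for $\rho\geq1/2$, row 4 and Lemma \ref{monotone} give $\mu(A)<P(0.25)$.

\medskip
\noindent\textbf{Case 3: $\kappa=2$ and $\ell\geq2$.} Suppose first that $\rho\leq1/2$, or that $\ell=2$ and $\rho\leq0.56$. If \eqref{target} fails, then Lemma \ref{small b} and Corollary \ref{large b} show that $\rho\geq0.465$ and $\mu(A)\leq P(\rho)/(1-\rho^{5/2})$. This is less than $F(0.53^2)$, by row 3 and Lemma \ref{monotone}. Larger values of $\rho$ are covered by row 6 if $\ell=2$ and by row 5 if $\ell=3$. If $\ell\geq4$ and $\rho\geq1/2$, then row 2 and Lemma \ref{monotone} give $\mu(A)\leq P(\rho)/(1-\rho^2)<F(16/81)$.

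\medskip
\noindent\textbf{Case 4: $\kappa=2$ and $\ell=1$.} Again $b<d$. We use Lemma \ref{small b} if $\rho\leq0.5$, Lemma \ref{three} if $0.5\leq\rho\leq0.7$, and row 7 if $\rho\geq0.7$.

\medskip
Thus $\mu(A)\leq m_{k,\ell}$ in every case. Together with Section 2 and the sets $E_q$ of the introduction, this proves Theorem \ref{main1}. \hfill$\square$

\end{document}
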